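\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hG}{\widehat G}
\newcommand{\LG}[1]{{}^{L}#1}
\newcommand{\der}{\mathrm{der}}
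\newcommand{\scn}{\mathrm{sc}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\cD}{\mathcal D}

\title[Enhanced supercuspidal parameters for all primes]{Construction and exhaustion of enhanced supercuspidal Langlands parameters in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field of residue characteristic $p$. When $G$ is tame and $p$ is prime to the order of its Weyl group, Mishra obtains every cuspidal rigidly enhanced Langlands parameter from a depth-zero seed and a tower of generic characters. We determine what holds without these hypotheses.

We carry out the tower construction for every $p$, without Yu's second genericity condition, and describe its image. We prove that it is exhaustive if and only if every elliptic maximal torus of $G$ is tame. For arbitrary $G$ and $p$ we classify all cuspidal enhanced parameters by a wild type, a depth-zero seed for a tame group, and a projective representation of a finite $p$-group.
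\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Yu \cite{Yu01} builds supercuspidal representations of a reductive group $G$ over a local field $F$ from depth-zero data and generic characters of twisted Levi subgroups. Mishra \cite[Theorem~1]{Mis} has given a Galois-side version. He constructs cuspidal rigidly enhanced parameters along such towers, shows that all of them occur, and classifies them by their wild restriction and a depth-zero enhanced parameter. His theorem assumes that
\begin{equation}\label{eq:old}
 G\text{ is tame}\qquad\text{and}\qquad p\nmid|W|,
\end{equation}
where $p$ is the residue characteristic and $W$ the absolute Weyl group. A group is \emph{tame} if it splits over a tamely ramified extension. We find the exact range in which towers are exhaustive, and we extend the classification to all $G$ and $p$.

\subsection{The construction and its input}

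Fix a finite central subgroup $Z$ and a rigid inner form of class $\zeta$. Write $\Phi_\cusp(G,\zeta)$ for the set of classes of relevant cuspidal enhanced parameters, and $\Phi_{0,\cusp}(G,\zeta)$ for its depth-zero part. For a parameter $\phi$ put
\[
 \omega=\phi|_{P_F},\qquad L_\omega=Z_{\hG}(\omega),\qquad
 L_r=Z_{\hG}(\phi(I_F^{r+}))\quad(r\ge0).
\]
The \emph{wild type} of $\phi$ is the pair $\tau=(\omega,L_\omega^\circ\phi(W_F))$. It is \emph{elliptic} if $(Z(L_\omega^\circ)^{W_F})^\circ=(Z(\hG)^{W_F})^\circ$. If $G$ is tame we regard $\omega$ as a homomorphism to $\hG$.

A \emph{presentation} consists of an elliptic tame twisted Levi tower, characters along it, and a depth-zero cuspidal seed (Definition~\ref{def:pres}). We require only Yu's first genericity condition GE1. A \emph{Yu presentation} is one that also satisfies GE2; these are the data of \cite{Mis}.

\begin{maintheorem}\label{thm:main}
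Let $G$ be any connected reductive group over $F$, and let $p$ be arbitrary.
\begin{enumerate}
\item A presentation has a nonempty finite set of outputs in $\Phi_\cusp(G,\zeta)$, and a Yu presentation has exactly one. A class $(\phi,\rho)$ is an output if and only if $G$ is tame and
\begin{equation}\label{eq:Y}
 \omega(I_F^{r+})\subset Z(L_r^\circ)^\circ\qquad\text{for all }r\ge0.
\end{equation}
It is the output of a Yu presentation if and only if, in addition, every $L_r$ is connected.

\item Presentations exhaust $\Phi_\cusp(G,\zeta)$ if and only if every elliptic maximal torus of $G$ is tame, and then Yu presentations already do so. This happens exactly when $G$ is tame and each absolutely simple factor either has Weyl group of order prime to $p$ or is an inner form of a split group of type
\[
 A_{n-1}\ \text{ with }p\nmid n,\qquad D_p\ \text{ with }p\ge5,\qquad\text{or}\qquad E_6\ \text{ with }p=5.
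\]

\item Each elliptic wild type $\tau$ gives a tame quasi-split group $H_\tau$ dual to $L_\omega^\circ$, a set $Y_\tau$ of rigid inner forms of $H_\tau$, and a finite $p$-group $A_\tau$ acting on $X_\tau=\coprod_{\eta\in Y_\tau}\Phi_{0,\cusp}(H_\tau,\eta)$. There is a bijection
\[
 \coprod_{[\tau]}\ \coprod_{x\in X_\tau/A_\tau}\Irr(\mathcal A_x)
 \xrightarrow{\ \sim\ }\Phi_\cusp(G,\zeta),
\]
where $[\tau]$ runs over conjugacy classes of elliptic wild types and $\mathcal A_x$ is a twisted group algebra of the stabilizer of $x$ in $A_\tau$.

\item Suppose $G$ is tame. If $p$ is good and prime to $|\pi_1(\hG_\der)|\,|\pi_0Z(\hG)|$, then every $L_\omega$ is connected, and the left side in \textup{(iii)} is $\coprod_{[\omega]}X_\tau$. For absolutely almost simple $G$, this condition on $p$ is also necessary for $L_\omega$ to be connected for all discrete $\phi$.
\end{enumerate}
\end{maintheorem}

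In (ii) the factors are the groups $G_j$ in $G_{\mathrm{ad}}=\prod_j\operatorname{Res}_{F_j/F}G_j$. The four parts are proved in Theorems~\ref{thm:tower}, \ref{thm:range}, \ref{thm:class} and~\ref{thm:connected}, respectively. Under \eqref{eq:old} they specialize to the construction, exhaustion and classification in \cite{Mis}. Example~\ref{ex} shows that neither $A_\tau$ nor the twist can be dropped.

Outside the range (ii), some wild types are not given by characters of a tame tower, and (iii) takes them as input. Proposition~\ref{prop:good} describes them at good primes. We do not list them at bad primes.

\subsection{Relation to earlier work}

Without enhancements, reduction to tame parameters is due to Dat \cite{Dat} and Dat--Helm--Kurinczuk--Moss \cite[\S3]{DHKM}. Wild types are the labels in their decomposition of the moduli space; see also \cite{Cot}. They obtain an extension of $\omega$ that preserves a Borel pair of $L_\omega^\circ$, and a pinning when $Z(\hG)$ is smooth over $\Z[1/p]$. Dat--Fintzen \cite{DF} obtain a pinning when $L_\omega$ is a Levi subgroup, which is also the setting of Mishra's sequel \cite{Mis2}. We need a pinning in all cases and construct one in Section~\ref{sec:sections}, using the gauges of Langlands--Shelstad \cite{LS}. Compare Kaletha's treatment of twisted Levi subgroups \cite{KalC}.

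The factorization in Section~\ref{sec:tower} follows the method of \cite[\S3.6]{Kal19} and \cite{DF}. Fintzen--Schwein \cite{FS} removed GE2 from Yu's construction of representations, and (i) is a Galois-side analogue of this. The three families in (ii) first appeared in Fintzen's study of tame tori \cite[Theorem~2.4]{Fin}, and Lemma~\ref{lem:tori} adapts her examples. The use of Clifford theory for enhancements follows \cite{AMS}.

\section{Conventions and centralizers of \texorpdfstring{$p$}{p}-groups}

Write $W_F\supset I_F\supset P_F=I_F^{0+}$ for the Weil, inertia and wild inertia groups, and $W^t=W_F/P_F$. Let $G^*$ be the quasi-split inner form of $G$, and let $T$ be the maximal torus in a $W_F$-stable pinning of $\hG$. A \emph{section} is a continuous homomorphism to $\LG G=\hG\rtimes W_F$ over $W_F$. Cochains are locally constant. Parameters are admissible homomorphisms on $W_F\times\SL_2(\C)$, and depth zero means $\phi(u)=(1,u)$ for $u\in P_F$.

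For $X\subset\hG$ let $X^+$ be its inverse image in $\widehat{G/Z}$. Put $C=Z(\hG)^{W_F}$ and $S_\phi=Z_{\hG}(\phi)$. Rigid duality \cite[Corollary~5.4]{Kal16}, \cite[Corollary~7.11]{Dil} is a functorial bijection $\zeta\mapsto\chi_\zeta$ from $H^1_{\mathrm{rig}}(F,Z\to G^*)$ to the characters of $\pi_0(C^+)$. An \emph{enhancement} is an irreducible representation $\rho$ of $\pi_0(S_\phi^+)$. It is \emph{relevant} if $C^+$ acts through $\chi_\zeta$.

The parameter is \emph{discrete} if $S_\phi^\circ=C^\circ$. Let $Q_\phi=Z_{\hG}(\phi|_{W_F})^+$, and let $u_\phi\in Q_\phi^\circ$ be the unipotent element given by the $\SL_2$-factor. As in \cite{DS,Mis}, the pair $(\phi,\rho)$ is \emph{cuspidal} if $\phi$ is discrete and the constituents of $\rho$ on $\pi_0Z_{Q_\phi^\circ}(u_\phi)$ are cuspidal in Lusztig's sense.

The next three lemmas are standard.

\begin{lemma}\label{lem:H2}
Let $D$ be a complex diagonalizable group with a finite action of $W^t$. Then $H^2(W^t,D)$ is a torsion group without $p$-torsion. It vanishes if $D$ is a torus.
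\end{lemma}
\begin{proof}
The group $I^t=I_F/P_F$ has cohomological dimension one, and $D/D_{\mathrm{tors}}$ is uniquely divisible. So $H^2(I^t,D)=0$, and $H^2(W^t,D)$ is the group of Frobenius coinvariants of the prime-to-$p$ torsion group $H^1(I^t,D)$. For a torus the latter is a quotient of the prime-to-$p$ part of $D_{\mathrm{tors}}$, hence is divisible. A power of Frobenius acts on it by multiplication by an integer greater than $1$, so $\Fr-1$ is surjective.
\end{proof}

We use two consequences. First, an equivariant continuous homomorphism from $P_F$ to such a torus extends to a cocycle on $W_F$. Second, suppose a section $\phi$ normalizes a connected reductive $L'\subset\hG$, and $\omega'$ is a section over $P_F$ whose image is a normal subgroup of $L'\phi(W_F)$. Then $\omega'$ extends to a section of $L'\phi(W_F)$ preserving any given Borel pair of $L'$. Indeed, the stabilizer of the pair, taken modulo $\omega'(P_F)$, is an extension of $W^t$ by a torus.

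\begin{lemma}\label{lem:pgroup}
Let a finite $p$-group $P$ act on a connected complex reductive group $H$. Then $P$ normalizes a maximal torus, $H^P$ is reductive, and $\pi_0(H^P)$ is a $p$-group.
\end{lemma}
\begin{proof}
The first assertion is the Borel--Serre theorem \cite[II.5.16]{SS}, and reductivity is classical. For the last assertion, induction along a central series reduces us to $|P|=p$. The group $H_\scn^P$ is connected \cite[Theorem~8.1]{St68}, and $\pi_0((Z(H)^\circ)^P)$ is killed by $p$. If $K$ is the kernel of $H_\scn\times Z(H)^\circ\to H$, the cokernel of the map on fixed points embeds in the $p$-group $H^1(P,K)$.
\end{proof}

\begin{lemma}\label{lem:good}
Suppose $p$ is good for $\hG$ and prime to $|\pi_1(\hG_\der)|\,|\pi_0Z(\hG)|$. Let $K\subset\hG$ be a finite $p$-group. Then $Z_{\hG}(K)$ is connected. If $K$ lies in a torus, then $M=Z_{\hG}(K)$ is a Levi subgroup and $K\subset Z(M)^\circ$.
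\end{lemma}
\begin{proof}
The hypotheses pass to Levi subgroups. By \cite[\S2]{St75}, the centralizer of an element of $p$-power order is connected because $p\nmid|\pi_1(\hG_\der)|$, and is a Levi subgroup because $p$ is good. For $K$ in a torus, induction on generators shows that $M$ is a Levi subgroup. It contains $K$ in its connected center because $p\nmid|\pi_0Z(M)|$.

For general $K$, Lemma~\ref{lem:pgroup} shows that each component of $Z_{\hG}(K)$ contains an element $x$ of $p$-power order. Then $K\subset M_x=Z_{\hG}(x)$, so $x\in Z(M_x)^\circ\subset Z_{\hG}(K)^\circ$.
\end{proof}

\section{Weil sections}\label{sec:sections}

For a seed to be a Langlands parameter, the group $L_\omega^\circ\phi(W_F)$ must be an $L$-group. This section shows that it always is.

\begin{proposition}\label{prop:pin}
Let $\phi:W_F\to\LG G$ be a section, $\omega=\phi|_{P_F}$ and $L=L_\omega^\circ$. There is a section $\sigma:W_F\to L\phi(W_F)$ that extends $\omega$ and preserves a pinning of $L$.
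\end{proposition}

\subsection{Tits lifts and gauges}

Let $R$ be the root system of $(\hG,T)$, let $\Omega=W\rtimes W_F$, and let $n:\Omega\to N_{\LG G}(T)$ be the Tits lift. A \emph{gauge} is a map $\varepsilon:R\to\{\pm1\}$ with $\varepsilon(-\beta)=-\varepsilon(\beta)$. For $x,y\in\Omega$ put
\[
 R_\varepsilon(x,y)=\{\beta\in R:\ \varepsilon(\beta)=1,\ \varepsilon(x^{-1}\beta)=-1,\ \varepsilon((xy)^{-1}\beta)=1\}.
\]
For the gauge $\varepsilon_0$ of positive roots, \cite[Lemma~2.1.A]{LS} states that
\[
 n(x)n(y)n(xy)^{-1}=\prod_{\beta\in R_{\varepsilon_0}(x,y)}\beta^\vee(-1).
\]

Let $V=\bigoplus_{\beta\in R}V_\beta$ be a symplectic space in which the line $V_\beta$ pairs only with $V_{-\beta}$. Let $\mathcal E$ be the group of pairs $(g,x)\in\mathrm{Sp}(V)\times\Omega$ with $gV_\beta=V_{x\beta}$ for all $\beta$. Given $\varepsilon$, choose $e_\beta\in V_\beta$ with $\langle e_\beta,e_{-\beta}\rangle=\varepsilon(\beta)$. Define $m_\varepsilon(x)\in\mathcal E$ over $x$ by sending $e_\beta$ to $-e_{x\beta}$ if $\varepsilon(\beta)=1=-\varepsilon(x\beta)$, and to $e_{x\beta}$ otherwise. Then $m_\varepsilon(x)m_\varepsilon(y)m_\varepsilon(xy)^{-1}$ is diagonal, with entry $-1$ on $\pm R_\varepsilon(x,y)$ and $1$ elsewhere. Hence the formula
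\[
 \Lambda\bigl(d\,m_{\varepsilon_0}(x)\bigr)=\prod_{\beta>0}\beta^\vee(d_\beta)\;n(x),
 \qquad d=(d_\beta)\text{ diagonal},
\]
defines a homomorphism $\Lambda:\mathcal E\to N_{\LG G}(T)$.

\begin{lemma}\label{lem:der}
Let $M'\supset T$ be a Levi factor of a parabolic subgroup whose unipotent radical has root set $U$. Let $g\in\mathcal E$ lie over $x\in W(M')$. If $g$ fixes a vector $\sum_{\beta\in U}v_\beta$ with $0\ne v_\beta\in V_\beta$, then $\Lambda(g)\in M'_\der$.
\end{lemma}
\begin{proof}
After conjugation in $\mathcal E$, the parabolic is standard and the $v_\beta$ are the basis vectors for $\varepsilon_0$. Then $g=d\,m_{\varepsilon_0}(x)$ with $d_\beta=1$ on $\pm U$, and $n(x)\in M'_\der$.
\end{proof}

\subsection{Relative roots}

There is a $W_F$-equivariant extension of $\hG$ by a central torus whose derived group is simply connected. Sections lift through such extensions \cite[\S\S7--8]{Lab}, and the conclusion of Proposition~\ref{prop:pin} descends. So in the rest of this section we assume that $\hG_\der$ is simply connected.

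By Lemma~\ref{lem:H2} we may assume that $\phi$ preserves a Borel pair of $L$, with torus $S\subset T$. Let $R_L\supset R_L^+\supset\Delta$ be the roots, positive roots and simple roots of $L$, and let $W_L$ be its Weyl group. Put
\[
 M=Z_{\hG}(S),\qquad \mathcal N=N_L(S)\phi(W_F),\qquad
 \mathcal W=\mathcal N/S=W_L\rtimes W_F .
\]
An element of $\mathcal N$ is congruent modulo $M$ to one that preserves $T$ and the positive roots of $M$. This gives a homomorphism $\mathcal W\to\Omega$ compatible with the action on $S$. For $\alpha\in R_L$ put $M_\alpha=Z_{\hG}((\ker\alpha)^\circ)$.

Let $P$ be the image of $\omega$ in $\operatorname{Aut}(\hG)$. Let $\bar S$ be the torus of $P$-coinvariants of $M/M_\der$. If $p=2$, divide it further by its $2$-torsion. Write $M^1=\ker(M\to\bar S)$, and use a bar for images in $\bar S$.

Split the set $\Sigma$ of nonzero weights of $S$ on $\widehat{\mathfrak g}$ as $R_L\sqcup\Sigma'\sqcup\Sigma''$, where $\Sigma'=\{a:-a\notin W_La\}$. For $a\in\Sigma$ define
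\[
 \mu_a=\sum_{\beta\in R,\ \beta|_S=a}\bar\beta^\vee\ \in X_*(\bar S).
\]

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item The map $S\to\bar S$ is an isogeny of $p$-power degree.
\item For $\alpha\in R_L$, the kernel of $\alpha^\vee:\C^\times\to S$ is a $p$-group.
\item The image of $M\cap M_{\alpha,\der}$ in $\bar S$ lies in $\bar\alpha^\vee(\C^\times)$.
\item For $a\in\Sigma''$ we have $\mu_a(-1)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\mathfrak m^P=\mathfrak s\subset\mathfrak z(\mathfrak m)$. Thus $\mathfrak z(\mathfrak m)^P=\mathfrak s$, which gives surjectivity, and $M_\der^P$ is a finite $p$-group by Lemma~\ref{lem:pgroup}. If $s\in S$ is trivial in the coinvariants, taking its norm gives $s^{|P|}\in M_\der^P$.

(ii) The kernel lies in $\{\pm1\}$. Suppose that $p$ is odd and $\alpha^\vee(-1)=1$. Then $s=\alpha^\vee(\sqrt{-1})$ is fixed by the reflection $s_\alpha$, and $\alpha(s)=-1$. The group $Z_{M_\alpha}(s)$ is connected, since $M_{\alpha,\der}$ is simply connected. Its $P$-fixed subgroup has identity component $S$ and contains a lift of $s_\alpha$. This contradicts Lemma~\ref{lem:pgroup}.

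(iii) Choose an $\Omega$-invariant inner product on $X_*(T)_{\mathbb Q}$ for which the long roots of all simple factors have equal length. The map to $X_*(\bar S)_{\mathbb Q}=X_*(S)_{\mathbb Q}$ is averaging over the group generated by $W(M)$ and $P$, so it is the orthogonal projection. Hence $\bar\beta^\vee$ is the vector dual to $\beta|_S$, multiplied by a factor depending only on the length of $\beta$. For a root $\beta$ of $M_\alpha$ it is therefore a multiple of $\bar\alpha^\vee$. These coroots and $M_\der$ generate $M\cap M_{\alpha,\der}$.

(iv) For $p=2$ this follows from the definition of $\bar S$. Let $p$ be odd. By the formula for $\bar\beta^\vee$, it suffices to show that an even number of roots of each length restrict to $a$.

Some element of $N_L(S)$ sends $a$ to $-a$, and it commutes with $P$. So the $P$-module $\widehat{\mathfrak g}_a$ is self-dual. It has no invariants, as $a\notin R_L$. A group of odd order has no nontrivial self-dual irreducible representation, so $\dim\widehat{\mathfrak g}_a$ is even.

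Fix $k\in\{2,3\}$ and consider the simple ideals in which the squared root lengths have ratio $k$. Let $\mathfrak v$ be the sum, over these ideals, of the irreducible modules whose highest weight is the highest short root. These ideals have no outer automorphisms, so $\mathfrak v$ is a self-dual module for $\operatorname{Aut}(\widehat{\mathfrak g}_\der)$. Its nonzero weights are the short roots of these ideals, each with multiplicity one. As before, $\mathfrak v_a$ is a self-dual $P$-module.

To see that it has no invariants, use a $P$-stable maximal torus of $M$. If $y\in P$ fixes one of these short roots $\beta$, it acts on the line $\Hom(\mathfrak v_\beta,\widehat{\mathfrak g}_\beta)$ through a character of the stabilizer of $\beta$ in the Weyl group of its ideal. That stabilizer is generated by reflections and $y$ has odd order, so $y$ acts trivially. Thus $\mathfrak v_a$ embeds in $\widehat{\mathfrak g}_a$ as a $P$-module. It follows that $\dim\mathfrak v_a$ is even, for both values of $k$. Subtracting from $\dim\widehat{\mathfrak g}_a$ handles the long roots.
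\end{proof}

\subsection{Proof of Proposition~\ref{prop:pin}}

Choose root vectors for $\Delta$. Then $\phi(w)$ acts on $L$ as a pinned automorphism followed by an element $c(w)\in S_{\mathrm{ad}}=S/Z(L)$, and $c\in Z^1(W^t,S_{\mathrm{ad}})$. If $c$ lifts to $z\in Z^1(W^t,S)$, we can take $\sigma=z^{-1}\phi$. The obstruction lies in $H^2(W^t,Z(L))$. By Lemma~\ref{lem:H2}, it is enough to lift the class of $c^e$ for some power $e$ of $p$.

The simple roots identify $S_{\mathrm{ad}}$ with $(\C^\times)^\Delta$. By Shapiro's lemma, the class of $c$ is determined by the characters $c_\alpha=\alpha\circ c$ of the stabilizers $W_{F,\alpha}$, for $\alpha\in\Delta$. If $n_\alpha\in L$ is the Tits lift of $s_\alpha$, then
\begin{equation}\label{eq:comm}
 \phi(w)n_\alpha\phi(w)^{-1}=\alpha^\vee(c_\alpha(w))\,n_\alpha\qquad(w\in W_{F,\alpha}).
\end{equation}
We compute the left side a second time, in $M\mathcal N/M^1$.

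Choose a gauge $\varepsilon$ on $\Sigma$ that is positive on $R_L^+$ and $W_L$-invariant on $\Sigma'$. Pull it back to $R$, using $\varepsilon_0$ on the roots of $M$. For $x\in\mathcal W$ let $\nu(x)$ be the image of $\Lambda(m_\varepsilon(x))$ in $M\mathcal N/M^1$. Then
\[
 t(x,y):=\nu(x)\nu(y)\nu(xy)^{-1}=\prod_a\mu_a(-1),
\]
where $a$ runs over the weights with $\varepsilon(a)=1$, $\varepsilon(x^{-1}a)=-1$ and $\varepsilon((xy)^{-1}a)=1$. The set $\Sigma''$ contributes nothing, by Lemma~\ref{lem:rel}(iv). On $R_L$ the gauge is $W_F$-invariant, and on $\Sigma'$ it is $W_L$-invariant. We draw three conclusions.

\emph{(a) The element $\nu(w)$ commutes with $\nu(s_\alpha)$ for $w\in W_{F,\alpha}$.} Indeed, no weight contributes to $t(w,s_\alpha)$ or to $t(s_\alpha,w)$.

\emph{(b) On $W_F$, the cocycle $t$ is the coboundary of a cochain $f:W^t\to(\bar S^{W_L})^\circ$.} For $x,y\in W_F$ the contributing weights form a $W_L$-stable subset of $\Sigma'$. So $t(x,y)$ lies in the torus $(\bar S^{W_L})^\circ$. It depends only on the images of $x,y$ in $W^t$, and Lemma~\ref{lem:H2} applies.

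\emph{(c) We have $n_\alpha\in\bar\alpha^\vee(\C^\times)\,\nu(s_\alpha)$ modulo $M^1$.} Let $U\subset R$ be the set of roots positive on a generic cocharacter of $(\ker\alpha)^\circ$. For $\beta\in U$, the inequality $\varepsilon(s_\alpha\beta)\ne\varepsilon(\beta)$ forces $\beta|_S\in\Sigma''$, because $s_\alpha$ permutes $R_L^+\smallsetminus\{\alpha\}$. So there is a diagonal matrix $d$ of signs for which $d\,m_\varepsilon(s_\alpha)$ permutes $\{e_\beta\}_{\beta\in U}$, with $d_\beta$ depending only on $\beta|_S$ and equal to $1$ unless $\beta|_S\in\Sigma''$. Lemma~\ref{lem:rel}(iv) gives $\Lambda(d)\in M^1$. Lemma~\ref{lem:der} gives $\Lambda(d\,m_\varepsilon(s_\alpha))\in M_{\alpha,\der}$. Since also $n_\alpha\in M_{\alpha,\der}$, the claim follows from Lemma~\ref{lem:rel}(iii).

Write $\phi(w)=b_0(w)\nu(w)$ modulo $M^1$, with $b_0(w)\in\bar S$. By (b), $b=b_0f$ is a cocycle $W_F\to\bar S$. By (a) and (c), $\nu(w)$ commutes with $n_\alpha$ modulo $M^1$ for $w\in W_{F,\alpha}$. Since $s_\alpha$ fixes $f(w)$, equation \eqref{eq:comm} becomes
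\[
 \bar\alpha^\vee(c_\alpha(w))=b(w)\,s_\alpha(b(w))^{-1}.
\]
For a large power $e$ of $p$, the $e$-th power map of $S$ factors through an equivariant map $\iota:\bar S\to S$. Applying $\iota$ gives $\alpha^\vee(c_\alpha(w)^e)=\alpha^\vee(\alpha(\iota b(w)))$. Enlarge $e$ to kill the $p$-groups $\ker\alpha^\vee$ and $b(P_F)$. Then $\iota b\in Z^1(W^t,S)$, and $c_\alpha^e=\alpha\circ\iota b$ on $W_{F,\alpha}$ for all $\alpha\in\Delta$. So $\iota b$ lifts the class of $c^e$. \qed

\section{Classification by wild type and depth-zero enhancement}\label{sec:class}

Let $\tau=(\omega,\mathcal L)$ be a wild type and put $L=L_\omega^\circ$. Choose $\sigma:W_F\to\mathcal L$ as in Proposition~\ref{prop:pin}. Its action on $L$ is finite, tame and pinned. It therefore defines a tame quasi-split group $H_\tau$ and an isomorphism
\[
 J_\tau:\LG{H_\tau}\xrightarrow{\sim}\mathcal L,\qquad(h,w)\longmapsto h\sigma(w).
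\]
Let $\widetilde H$ be the identity component of $L^+$. The equivariant isogeny $\widetilde H\to L$ is dual to $H_\tau\to H_\tau/Z_\tau$ for a finite central subgroup $Z_\tau$. We use this cover for enhancements on $H_\tau$. Define
\begin{gather*}
 Y_\tau=\{\eta\in H^1_{\mathrm{rig}}(F,Z_\tau\to H_\tau):\ \chi_\eta=\chi_\zeta\text{ on }C^+\cap\widetilde H\},\\
 X_\tau=\coprod_{\eta\in Y_\tau}\Phi_{0,\cusp}(H_\tau,\eta),\qquad
 A_\tau=N_{L_\omega}(\mathcal L)/LC.
\end{gather*}
By rigid duality, $X_\tau$ is the set of all classes of cuspidal depth-zero pairs $(\psi,\rho_0)$ on which $C^+\cap\widetilde H$ acts through $\chi_\zeta$. The group $A_\tau$ is a $p$-group by Lemma~\ref{lem:pgroup}. It acts on $X_\tau$ by conjugation on $\mathcal L$ and on $\widetilde H$.

For $x=[\psi,\rho_0]\in X_\tau$ put $\phi=J_\tau\psi$. The cover $S_\psi^+$ of $S_\psi$ is $S_\phi^+\cap\widetilde H$. So $\rho_0$ extends uniquely to a representation $\rho_0\chi_\zeta$ of $S_\psi^+C^+$ on which $C^+$ acts through $\chi_\zeta$. Set
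\[
 \mathcal I_x=\Ind_{S_\psi^+C^+}^{S_\phi^+}(\rho_0\chi_\zeta),\qquad
 \mathcal A_x=\End_{S_\phi^+}(\mathcal I_x).
\]

\begin{theorem}\label{thm:class}
Let $\tau$ be elliptic. Then $\mathcal A_x$ is a twisted group algebra of the stabilizer of $x$ in $A_\tau$. The assignment
\[
 (x,E)\longmapsto\bigl(J_\tau\psi,\ \Hom_{\mathcal A_x}(E,\mathcal I_x)\bigr)
\]
is a bijection from $\coprod_{x\in X_\tau/A_\tau}\Irr(\mathcal A_x)$ to the set of classes in $\Phi_\cusp(G,\zeta)$ whose wild type is conjugate to $\tau$. Every class in $\Phi_\cusp(G,\zeta)$ has elliptic wild type.
\end{theorem}
\begin{proof}
A parameter of wild type $\tau$ has image in $\mathcal L$, because its $\SL_2$-factor lies in $L$. For sufficiently divisible $N$, the $\hG$-component of $\sigma(\Fr^N)$ lies in $L$ and preserves a pinning, so it lies in $Z(L)$. Hence $\psi(\Fr)$ is semisimple if and only if $J_\tau\psi(\Fr)$ is. Thus $\psi\mapsto\phi=J_\tau\psi$ is a bijection from the depth-zero parameters of $H_\tau$ to the parameters of wild type $\tau$.

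An element conjugating one such $\phi$ to another centralizes $\omega$ and normalizes $\mathcal L$. So $\hG$-classes of $\phi$ correspond to $A_\tau$-orbits of $L$-classes of $\psi$. Moreover $S_\psi=S_\phi\cap L$, and $S_\phi/S_\psi C$ is the stabilizer of $[\psi]$ in $A_\tau$.

In particular $S_\phi^\circ=S_\psi^\circ\supset(Z(L)^{W_F})^\circ\supset C^\circ$. Therefore $\phi$ is discrete if and only if $\psi$ is discrete and $\tau$ is elliptic.

The subgroup $S_\psi^+C^+$ is normal of finite index in $S_\phi^+$. By Clifford theory, a relevant enhancement $\rho$ of $\phi$ lies over a single $S_\phi^+$-orbit of irreducible representations of this subgroup. These have the form $\rho_0\chi_\zeta$, with $C^+\cap\widetilde H$ acting on $\rho_0$ through $\chi_\zeta$. The enhancements over a given orbit are the irreducible constituents of $\mathcal I_x$, so they correspond to the simple $\mathcal A_x$-modules. By Mackey's formula, $\mathcal A_x$ is a twisted group algebra of the stabilizer of $\rho_0$ in $S_\phi/S_\psi C$. This is the stabilizer of $x$ in $A_\tau$.

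Finally $Q_\psi=Q_\phi\cap\widetilde H$, so $Q_\psi^\circ=Q_\phi^\circ$ and $u_\psi=u_\phi$. The group $S_\phi^+$ acts on the pair $(Q_\phi^\circ,u_\phi)$ and preserves its set of cuspidal local systems. The restriction of $\rho$ to $S_\psi^+$ is a sum of conjugates of $\rho_0$. Hence $(\phi,\rho)$ is cuspidal if and only if $(\psi,\rho_0)$ is.
\end{proof}

\begin{example}\label{ex}
Let $G^*=\SL_p$ and $Z=\mu_p$, and suppose $F$ has a totally ramified Galois extension with group $(\Z/p)^2$. Map this group onto the image in $\PGL_p(\C)$ of a Heisenberg group. That image is its own centralizer. So $H_\tau=1$, the set $X_\tau$ is a point, and $A_\tau=(\Z/p)^2$. For the split form, $\mathcal A_x=\C[A_\tau]$ and one seed gives $p^2$ enhanced parameters. For the other inner forms, $\mathcal A_x$ is the algebra of $p\times p$ matrices and the seed gives one.
\end{example}

\section{Forward and reverse construction along a tower}\label{sec:tower}

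In this section $G$ is tame. For a tame torus $D$ and $r\ge0$, a character is trivial on $D(F)_{r+}$ if and only if its Langlands cocycle is trivial on $I_F^{r+}$ \cite[Theorem~7.10]{Yu09}.

\subsection{Genericity}

Let $H\subset G'$ be a tame twisted Levi subgroup. Let $\theta$ be a character of $(H/H_\der)(F)$ of depth $r>0$, with cocycle $\kappa:W_F\to Z(\widehat H)^\circ$. Choose a maximal torus $\mathsf T\subset H$ split by a tame Galois extension $E$. The leading term of $\theta$ is an element $\bar X\in X^*(\mathsf T)\otimes E_{-r}/E_{-r+}$, where the valuation extends that of $F$. Yu's conditions \cite[\S8]{Yu01} read as follows.
\begin{itemize}
\item GE1: $\bar X$ is nonzero on every coroot of $G'$ that is not a coroot of $H$.
\item GE2: the stabilizer of $\bar X$ in the Weyl group of $G'$ is the Weyl group of $H$.
\end{itemize}

\begin{lemma}\label{lem:generic}
Put $K=\kappa(I_F^r)$. Condition \textup{GE1} is equivalent to $Z_{\widehat{G'}}(K)^\circ=\widehat H$. The two conditions together are equivalent to $Z_{\widehat{G'}}(K)=\widehat H$.
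\end{lemma}
\begin{proof}
The restriction $\kappa|_{W_E}$ is the parameter of $\theta\circ N_{E/F}$ on $\mathsf T(E)$. Since $E/F$ is tame, the trace pairing identifies $E_{-r}/E_{-r+}$ with the character group of $E^\times_r/E^\times_{r+}$, and reciprocity maps $I_F^r$ onto the latter group. So $\kappa|_{I_F^r}$ is the image of $\bar X$ under an injection
\[
 X^*(\mathsf T)\otimes E_{-r}/E_{-r+}\hookrightarrow\Hom(I_F^r,X^*(\mathsf T)\otimes\C^\times)
\]
that is functorial in the lattice. Thus the coroots vanishing on $\bar X$ are the roots of $\widehat{G'}$ trivial on $K$, and the stabilizer of $\bar X$ is the pointwise stabilizer of $K$. These determine the identity component and the Weyl group of $Z_{\widehat{G'}}(K)$, respectively. Compare \cite[Proposition~4.1 and Lemma~4.4]{Mis}.
\end{proof}

\subsection{Presentations and their outputs}

\begin{definition}\label{def:pres}
A \emph{presentation} $\cD$ consists of the following.
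\begin{enumerate}
\item A tower $G^0\subsetneq\cdots\subsetneq G^d=G^*$ of quasi-split tame twisted Levi subgroups, with $Z(G^0)^\circ/Z(G)^\circ$ anisotropic.
\item $L$-embeddings $\iota_i:\LG{G^i}\to\LG{G^{i+1}}$ extending the dual Levi inclusions, with $\iota_i(1,u)=(1,u)$ for $u\in P_F$.
\item Characters $\theta_i$ of $D_i(F)$, where $D_i=G^i/G^i_\der$, with cocycles $\kappa_i$ in $\widehat D_i=Z(\widehat{G^i})^\circ$. For $i<d$, the character $\theta_i$ has depth $r_i$ and satisfies GE1 relative to $G^{i+1}$, and $0<r_0<\cdots<r_{d-1}$.
\item A seed $(\psi,\rho_0)\in\Phi_{0,\cusp}(G^0,\eta)$, where $\eta\in H^1_{\mathrm{rig}}(F,Z\to G^0)$ maps to $\zeta$.
\end{enumerate}
It is a \emph{Yu presentation} if $\theta_i$ also satisfies GE2 for all $i<d$. Let $m_i$ be the automorphism $(h,w)\mapsto(\kappa_i(w)h,w)$ of $\LG{G^i}$, and put $J_\cD=m_d\,\iota_{d-1}m_{d-1}\cdots\iota_0m_0$. The \emph{outputs} of $\cD$ are the pairs $(J_\cD\psi,\rho)$ for which $\rho|_{S_\psi^+}$ contains $\rho_0$.
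\end{definition}

A Yu presentation is a datum of \cite{Mis} written in a fixed quasi-split reference. Twisting by $\eta$ places the tower inside the prescribed inner form \cite[\S5]{Mis}; that step makes no assumption on $p$.

\begin{theorem}\label{thm:tower}
The outputs of a presentation lie in $\Phi_\cusp(G,\zeta)$ and are indexed by $\Irr(\mathcal A_x)$, where $x$ is the seed. A Yu presentation has exactly one output. A class in $\Phi_\cusp(G,\zeta)$ is an output if and only if it satisfies \eqref{eq:Y}. It comes from a Yu presentation if and only if, moreover, all $L_r$ are connected.
\end{theorem}
\begin{proof}
\emph{Forward construction.} The wild restriction of $\phi=J_\cD\psi$ is $\omega=\prod_i\kappa_i|_{P_F}$. Fix $r\ge0$ and let $k=\#\{i<d:r_i\le r\}$. The $\kappa_i$ with $i<k$ are trivial on $I_F^{r+}$. So $\omega(I_F^{r+})\subset\widehat D_k$ and $\widehat{G^k}\subset L_r$.

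For $k\le i<d$ we have $I_F^{r_i}\subset I_F^{r+}$. On $I_F^{r_i}$, the map $\omega$ equals $\kappa_i$ up to a factor central in $\widehat{G^{i+1}}$. Lemma~\ref{lem:generic} and descending induction on $i$ give $L_r^\circ=\widehat{G^k}$, and $L_r=\widehat{G^k}$ for a Yu presentation. This proves \eqref{eq:Y}.

Taking $r=0$ gives $L_\omega^\circ=\widehat{G^0}$. So in Section~\ref{sec:class} we may take $H_\tau=G^0$ and $J_\tau=J_\cD$. The type is elliptic because $Z(G^0)^\circ/Z(G)^\circ$ is anisotropic. The inverse image of a Levi subgroup in the cover is connected. Hence $Z_\tau=Z$ and $C^+\subset\widetilde H$, and $Y_\tau$ is the set of classes mapping to $\zeta$. Theorem~\ref{thm:class} now describes the outputs. For a Yu presentation $A_\tau=1$.

\emph{Reverse construction.} Let $(\phi,\rho)$ satisfy \eqref{eq:Y}. Then $L_r^\circ$ is the centralizer of its connected center, so it is a Levi subgroup. Let $L^0\subsetneq\cdots\subsetneq L^d=\hG$ be the distinct groups $L_r^\circ$, with $L_r^\circ=L^i$ for $r_{i-1}\le r<r_i$. Here $r_{-1}=0$ and $r_d=\infty$. Each $L^i$ is normalized by $\phi(W_F)$ and contains $\omega(P_F)$. So the torus $\widehat D_i=Z(L^i)^\circ$ carries a tame action and is dual to a tame torus $D_i$.

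We first find cocycles $\lambda_i:W_F\to\widehat D_i$ that agree with $\omega$ on $I_F^{r_{i-1}+}$. For $i=0$ use Lemma~\ref{lem:H2}. For $i>0$ put $r=r_{i-1}$. The inclusion $\widehat D_i\subset\widehat D_0$ is dual to an exact sequence of tame tori $1\to D'\to D_0\to D_i\to1$. This sequence stays exact on the subgroups of depth $r+$ \cite[Lemma~3.1.3]{Kal19}. By \eqref{eq:Y}, the character of $D_0(F)$ attached to $\lambda_0$ is trivial on $D'(F)_{r+}$. Its restriction to $D_0(F)_{r+}$ therefore descends to $D_i(F)_{r+}$. Extend it to $D_i(F)$, and let $\lambda_i$ be the cocycle of the extension.

Put $\kappa_d=\lambda_d$, and $\kappa_i=\lambda_i\lambda_{i+1}^{-1}$ for $i<d$. Then $\kappa_i$ is trivial on $I_F^{r_i+}$. On $I_F^{r_i}$ it equals $\omega$ up to a factor central in $L^{i+1}$. For $r$ slightly less than $r_i$ we have $\omega(I_F^{r_i})=\omega(I_F^{r+})$. Hence
\[
 Z_{L^{i+1}}(\kappa_i(I_F^{r_i}))^\circ=L^i,
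\]
and the same holds for the full centralizer if all $L_r$ are connected. Once the groups $G^i$ are constructed, Lemma~\ref{lem:generic} will give the required genericity.

Put $\mathcal L^i=L^i\phi(W_F)$, and let $\sigma_d(w)=(1,w)$. For $i<d$, Lemma~\ref{lem:H2} gives a section $\phi_i$ of $\mathcal L^i$ with $\phi_i(u)=(1,u)$ on $P_F$. The wild restriction of $\lambda_i\phi_i$ has connected centralizer $L^i$. Apply Proposition~\ref{prop:pin} to $\lambda_i\phi_i$ and divide the result by $\lambda_i$. This gives a section $\sigma_i$ of $\mathcal L^i$ that preserves a pinning of $L^i$ and has $\sigma_i(u)=(1,u)$ on $P_F$. It identifies $\mathcal L^i$ with the $L$-group of a tame quasi-split group $G^i$. Let $\iota_i$ be the inclusion $\mathcal L^i\subset\mathcal L^{i+1}$.

The action of $\sigma_i$ on the pinned torus of $L^i$ differs from the pinned action for $G^{i+1}$ by a Weyl group cocycle. In a quasi-split group every such cocycle comes from a maximal torus \cite[Theorem~1.1]{Rag}. For this torus, the coroots of $L^i$ form a Galois-stable Levi subsystem with a stable base. They define a quasi-split twisted Levi subgroup of $G^{i+1}$ isomorphic to $G^i$; see also \cite[Proposition~2.1.5]{DF}. The resulting tower is elliptic because the wild type of $\phi$ is.

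Finally $J_\cD(h,w)=\lambda_0(w)h\sigma_0(w)$. This is an isomorphism onto $L_\omega^\circ\phi(W_F)$ with wild restriction $\omega$. Theorem~\ref{thm:class} supplies a seed having $(\phi,\rho)$ among its outputs.
\end{proof}

\section{The exact range of exhaustion}

Call $\phi$ \emph{torally wild} if $G$ is tame and $\omega(P_F)$ lies in a torus of $\hG$. In that case $L_\omega$ has the same rank as $\hG$. Condition \eqref{eq:Y} implies that $\phi$ is torally wild.

\subsection{Parameters from wild tori}

\begin{lemma}\label{lem:param}
Let $\mathsf T$ be an elliptic maximal torus of $G$, and let $W_F$ act on $T$ through $T\simeq\widehat{\mathsf T}$. There is a class $(\phi,\rho)\in\Phi_\cusp(G,\zeta)$ with $L_\omega\supset T^{P_F}$ and $L_\omega^\circ=(T^{P_F})^\circ$.
\end{lemma}
\begin{proof}
Choose an $L$-embedding $\LG{\mathsf T}\to\LG G$ as in \cite[\S2.6]{LS}. Compose it with the parameter of a character $\theta$ of $\mathsf T(F)$ to obtain $\phi$, trivial on $\SL_2$. Let $E$ be a Galois splitting field of $\mathsf T$. A root $\beta\in R$ is a cocharacter of $\mathsf T$, and $\beta\circ\phi|_{W_E}$ corresponds to the character $(\theta\circ N_{E/F}\circ\beta)\,\xi_\beta$ of $E^\times$, with $\xi_\beta$ independent of $\theta$.

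The morphism $N_{E/F}\circ\beta:\operatorname{Res}_{E/F}\mathbb G_m\to\mathsf T$ is nontrivial, so the image of $1+\mathfrak p_E$ is infinite. The $\theta$ for which $\beta\circ\phi$ is trivial on $P_E$ therefore lie in one coset of a subgroup of infinite index. By B.~H.~Neumann's lemma, finitely many such cosets do not cover a group. So we can choose $\theta$ with $Z_{\hG}(\phi(P_E))^\circ=T$.

This gives the assertions on $L_\omega$. It also gives $S_\phi^\circ=(T^{W_F})^\circ=C^\circ$, so $\phi$ is discrete and $\pi_0(C^+)$ embeds centrally in $\pi_0(S_\phi^+)$. A relevant enhancement thus exists. It is cuspidal because $Q_\phi^\circ$ is a torus.
\end{proof}

\begin{lemma}\label{lem:tori}
Let $G$ be tame and absolutely almost simple, let $E$ be the splitting field of $G^*$, and let $v\in W$ have $p$-power order. In each of the following cases, $G$ has an elliptic maximal torus on whose character lattice $P_F$ acts with image $\langle v\rangle$.
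\begin{enumerate}
\item $-1\in W$, and either $p=2$ and $v=-1$, or $p$ is odd and $v$ is Galois-fixed.
\item $-1\notin W$ and $E\ne F$.
\item $E=F$, and $v$ is a power of an element $c\in W$ with no nonzero fixed vector.
\end{enumerate}
\end{lemma}
\begin{proof}
Weyl cocycles come from maximal tori of $G^*$ \cite{Rag}, and elliptic maximal tori transfer to all inner forms \cite[Lemma~3.2.1]{Kal19}. So it suffices to give a suitable Galois action on the root lattice that lifts the outer action. By class field theory there is a character $\chi:\operatorname{Gal}(\bar F/F)\to\langle v\rangle$ that is surjective on $P_F$.

In (i) with $p=2$, multiply the pinned action by $\chi$. For odd $p$, multiply it by $\epsilon\chi$, where $\epsilon$ is a quadratic character nontrivial on $\operatorname{Gal}(\bar F/E)$. Such an $\epsilon$ exists because $\operatorname{Gal}(E/F)\subset S_3$. In (ii) use $\epsilon_{E/F}\chi$. In all these cases the image contains $-1$, so the torus is elliptic. In (iii) use a character of $F^\times$ sending a uniformizer to $c$ and $1+\mathfrak p_F$ onto $\langle v\rangle$.
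\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:range}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Yu presentations exhaust $\Phi_\cusp(G,\zeta)$.
\item Presentations exhaust $\Phi_\cusp(G,\zeta)$.
\item Every class in $\Phi_\cusp(G,\zeta)$ is torally wild.
\item Every elliptic maximal torus of $G$ is tame.
\item $G$ is tame, and its factors are as listed in Theorem~\textup{\ref{thm:main}(ii)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm:tower}. If an elliptic maximal torus is not tame, Lemma~\ref{lem:param} gives a class for which $L_\omega$ has smaller rank than $\hG$. So (c) implies (d).

Assume (d). Elliptic maximal tori exist, so $G$ is tame, and (d) holds for each factor $G_j$ over $F_j$. Suppose that a factor is not in the list, and write $W$ for its Weyl group. Then $p$ divides $|W|$. We contradict (d) by applying Lemma~\ref{lem:tori} with some $v\ne1$.

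If $-1\in W$, the Galois-fixed subgroup of $W$ is $W$ itself, or $W(B_{n-1})$ in type $D_n$ with $n$ even, or $W(G_2)$ in type $D_4$. Its order is divisible by $p$, so case (i) applies. For the other outer forms case (ii) applies. There remain inner forms of type $A_{n-1}$ with $p\mid n$, of type $E_6$ with $p\le3$, and of type $D_n$ with $n\ge5$ odd and $p<n$. In the first two cases apply (iii) to a Coxeter element. In the last, apply it to a signed permutation with two negative cycles, of lengths $p$ and $n-p$. This proves (e).

Assume (e). Then $p$ is good and prime to $|Z(\hG_\scn)|$. By Lemma~\ref{lem:good}, a torally wild parameter satisfies \eqref{eq:Y} and has all $L_r$ connected. By Theorem~\ref{thm:tower}, it remains to show that every elliptic wild type is torally wild.

Choose a section $\phi$ of this type preserving a Borel pair of $L=L_\omega^\circ$, and define $S$, $M$, $\mathcal N$ and $P$ as in Section~\ref{sec:sections}. Since $\omega(P_F)\subset M$, we may suppose that $M$ is not a torus. We have $\mathfrak m_\der^P=0$. Let $M'$ be a simple factor of $M_\scn$. By Lemma~\ref{lem:pgroup}, $M'^P$ is a finite $p$-group, and it contains $Z(M')$. Also $P$ normalizes a maximal torus of $M'$ without centralizing it. Hence
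\begin{equation}\label{eq:factor}
 Z(M')\text{ is a $p$-group},\qquad p\mid|W(M')|.
\end{equation}

Let $\mathfrak g_j$ be a simple ideal of $\widehat{\mathfrak g}$ in which $\mathfrak m_j=\mathfrak m\cap\mathfrak g_j$ is not abelian. By \eqref{eq:factor} it belongs to one of the three families. We claim that the center of $\mathfrak m_j$ contains a vector $y\ne0$ fixed by all inner automorphisms of $\mathfrak g_j$ that preserve $\mathfrak m_j$.

\begin{itemize}[leftmargin=2em]
\item In type $A_{n-1}$, the block sizes of $\mathfrak m_j$ are powers of $p$, not all equal to $1$. Since $p\nmid n$, some of them are equal to $1$. Take for $y$ the traceless part of the projection onto the blocks of size $1$.
\item In type $D_p$, condition \eqref{eq:factor} forces $\mathfrak m_j=\mathfrak{gl}_p$. Its center is spanned by a half-spin fundamental coweight. This is not conjugate to its negative, since $p$ is odd. Take it as $y$.
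\item In type $E_6$ with $p=5$, condition \eqref{eq:factor} forces $\mathfrak m_j$ to have type $A_4$. The roots orthogonal to $A_4$ form a system $A_1$, so the normalizer of $\mathfrak m_j$ preserves the maximal Levi subalgebra of type $A_4+A_1$. The center of that subalgebra is spanned by a conjugate of the fundamental coweight at node $3$. This is not conjugate to its negative, because the opposition involution exchanges nodes $3$ and $5$. Take it as $y$.
\end{itemize}

The stabilizer of $\mathfrak g_j$ in $\mathcal N$ acts on it by inner automorphisms, since $G_j$ is an inner form. So the distinct $\mathcal N$-translates of $y$ lie in distinct ideals. Their sum is a nonzero $\mathcal N$-fixed vector in $\mathfrak m\cap\widehat{\mathfrak g}_\der$. Being fixed by $P$, it lies in $\mathfrak s$. Being fixed by $W_L$ and $W_F$, it lies in the Lie algebra of $Z(L)^{W_F}$. This contradicts ellipticity, and (a) follows.
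\end{proof}

\section{Connected wild centralizers}

In this section $G$ is tame. If $L_\omega$ is connected, then $\omega$ determines $\tau$ and $A_\tau=1$. The seeds of type $\tau$ are then in bijection with the enhanced parameters of type $\tau$.

\begin{theorem}\label{thm:connected}
If $p$ is good and prime to $|\pi_1(\hG_\der)|\,|\pi_0Z(\hG)|$, every $L_\omega$ is connected. If $G$ is absolutely almost simple and $p$ fails this condition, some class in $\Phi_\cusp(G,\zeta)$ has disconnected $L_\omega$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:good}. For the second, Lemma~\ref{lem:param} shows that it suffices to find $v$ covered by Lemma~\ref{lem:tori} with $T^v$ disconnected. Put $M=Z_{\hG}((T^v)^\circ)$. Then $v\in W(M)$ and $(T^v)^\circ=Z(M)^\circ$. On the maximal torus of $M_\scn$, the element $v$ has exactly $\delta=\det(1-v)$ fixed points. If $\delta>|Z(M_\scn)|$, one of them is not central in $M$, and $T^v$ is disconnected. For bad $p$ we choose $v$ as follows.
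\[
\begin{array}{c|l|l|c|c}
p&\hG&v&M_\scn&\delta\\ \hline
2&\text{rank }\ell\ge2,\ -1\in W&-1&\hG_\scn&2^\ell\\
2&D_n,\ n\ge5\text{ odd}&\text{negative cycles }2,1,\dots,1&D_n&2^{n-1}\\
2&E_6&\text{sixth power of a Coxeter element}&D_4&16\\
3&G_2&\text{Coxeter element of }A_2&G_2&3\\
3&F_4&\text{Coxeter element of }A_2^2&F_4&9\\
3&E_6,E_7,E_8&\text{Coxeter element of }A_2^3\subset E_6&E_6&27\\
5&E_8&\text{Coxeter element of }A_4^2&E_8&25
\end{array}
\]
In every row $\delta>|Z(M_\scn)|$ and Lemma~\ref{lem:tori} applies.

There remains $\hG=\SL_n/\mu_d$ with $p\mid n$. Let $v$ be the $(n/p)$-th power of an $n$-cycle, so that $M$ has $n/p$ blocks of size $p$. If $p\nmid d$, then $Z(M)\subset T^v$ has $p$ components. If $p\mid d$, take a diagonal matrix whose entries along each cycle of $v$ are the successive powers of a fixed primitive $p$-th root of unity, scaled to have determinant one. Its image lies in $T^v$ and is not central in $M$.
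\end{proof}

At good primes, the wild types beyond the towers differ from Levi subgroups only through tensor products in factors of type $A$.

\begin{proposition}\label{prop:good}
Let $p$ be good and put $M_0=Z_{\hG}(Z(L_\omega^\circ)^\circ)$. On each simple factor $\mathfrak m'$ of $\operatorname{Lie}M_0$, either $\omega$ acts trivially, or $\mathfrak m'=\mathfrak{sl}_{mp^k}$ and $\omega$ acts through $\varrho\otimes1_m$ for an irreducible projective representation $\varrho$ of $P_F$ of dimension $p^k$. Thus the Dynkin diagram of $L_\omega^\circ$ is obtained from that of the Levi subgroup $M_0$ by replacing some factors $A_{mp^k-1}$ by $A_{m-1}$.
\end{proposition}
\begin{proof}
The group $M_0$ contains $\omega(P_F)$ and $L_\omega^\circ$, and has the same connected center as $L_\omega^\circ$. So $\mathfrak m'^P$ has trivial center, where $P$ is the image of $\omega$ in the adjoint group of $\mathfrak m'$. Suppose $P\ne1$ and $\mathfrak m'$ is not of type $A$. By Lemma~\ref{lem:good}, the centralizer of a nontrivial central element of $P$ is a proper Levi subgroup containing $P$. Its center has nonzero Lie algebra, which is central in $\mathfrak m'^P$. This is a contradiction.

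In type $A$, triviality of the center of $\mathfrak m'^P$ means that the projective representation of $P$ is isotypic. Irreducible projective representations of a $p$-group have $p$-power dimension.
\end{proof}

\end{document}
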